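\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}

\renewcommand{\star}{\ast}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Star}{\mathrm{Star}}
\newcommand{\SmStar}{\mathrm{(S)Star}}
\newcommand{\SStar}{\mathrm{SStar}}
\newcommand{\FStar}{\mathrm{FStar}}
\newcommand{\SkOver}{\mathrm{SkOver}}
\newcommand{\hiSpec}{\mathrm{Spec_{hi}}}
\newcommand{\boldnu}{\boldsymbol{\nu}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Adm}{Adm}

\title[Semistar operations on semilocal Pr\"ufer domains]{A short proof of Spirito's theorem on the semistar operations of a semilocal Pr\"ufer domain}
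\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Spirito's theorem that the ordered set of semistar operations on a semilocal Pr\"ufer domain is determined by the branching of its spectrum and by the semistar operations on finitely many valuation domains. An elementary scaling argument takes the place of the theory of localization of star operations, and describes all semistar operations by a single formula. The corresponding theorems on star and (semi)star operations follow from the same formula.
\end{abstract}

\maketitle

\section{Introduction}
Star operations go back to Krull \cite{krull} (see also \cite[Section 32]{gilmer}), and semistar operations to Okabe and Matsuda \cite{okabe-matsuda}. For several classes of Pr\"ufer domains it is possible to describe all of them. Matsuda \cite{matsuda} determined the semistar operations in dimension one when there are two maximal ideals, and Elliott \cite{elliott} did so for Dedekind domains, while Houston, Mimouni and Park \cite{hmp-finite,hmp-over} related the number of star operations to the shape of the spectrum. For an arbitrary semilocal Pr\"ufer domain $D$, Spirito \cite[Theorem 4.3]{spirito} proved that the ordered set $\SStar(D)$ of semistar operations depends only on a finite tree $\hiSpec(D)\subseteq\Spec(D)$ and on the semistar operations of the valuation domains attached to its edges.

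The proof in \cite{spirito} rests on the theorem that star operations factor along a Jaffard family \cite[Theorem 5.4]{starloc}, adapted to the auxiliary class of fractional star operations. That theorem fails for semistar operations. Hence $\SStar(D)$ is first partitioned according to the support, each piece is computed by restricting to overrings and localizing, and the order between the pieces is recovered afterwards. The conclusion comes from an induction which alternates between semistar and fractional star operations.

In this paper, we show that this apparatus is not needed. As in \cite{spirito}, we split the tree at its root, obtaining overrings $T_1,\ldots,T_n$, and then pass to a quotient of each $T_i$. The simplification comes from Lemma \ref{lemma:scaling}: multiplication by a unit of $T_i$ shows that $I^\star T_i$ depends only on $IT_i$ and on the set of the $j$ such that $IT_j=K$. This gives at once the whole of $\SStar(D)$, with its order, in terms of the ordered sets $\SStar(T_i)$ (Theorem \ref{teor:formula}). Spirito's theorem, including its assertions on supports and fractional star operations, then follows from a single recursion (Theorem \ref{teor:main}); so do its analogues for star and (semi)star operations (Theorem \ref{teor:star} and Corollary \ref{cor:star}). We make no assumption on the dimension, and we use only basic facts on localizations and valuation domains. The citations in what follows serve for attribution only.

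\section{Notation and preliminaries}
\subsection{Semistar operations}
For a domain $D$ with quotient field $K$, we write $\FF(D)$ for the set of nonzero $D$-submodules of $K$, and $\Fr(D)\subseteq\FF(D)$ for the set of nonzero fractional ideals. A self-map $I\mapsto I^\star$ of either set is a \emph{closure operation} if it is extensive, order-preserving and idempotent; equivalently, if it is extensive and $I\subseteq J^\star$ implies $I^\star\subseteq J^\star$. We say that $\star$ \emph{closes} $I$ if $I^\star=I$; a nonzero intersection of closed modules is closed. The map is \emph{homogeneous} if $(xI)^\star=xI^\star$ for all $I$ and all nonzero $x\in K$.

The homogeneous closure operations on $\FF(D)$ and on $\Fr(D)$ are called, respectively, \emph{semistar} and \emph{fractional star} operations; those that close $D$ are the \emph{(semi)star} and the \emph{star} operations. They form the sets $\SStar(D)$, $\FStar(D)$, $\SmStar(D)$ and $\Star(D)$, ordered by pointwise inclusion. (In \cite{spirito} the zero module is allowed; since it is always closed, this makes no difference.) The minimum of $\SStar(D)$ is the identity $d$, and the maximum is the constant map $e\colon I\mapsto K$.

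We extend each fractional star operation to $\FF(D)$ by sending every module outside $\Fr(D)$ to $K$. The result is a semistar operation, because submodules of fractional ideals are fractional. In this way $\FStar(D)$ is an ordered subset of $\SStar(D)$, and $\Star(D)=\FStar(D)\cap\SmStar(D)$.

\subsection{Primes in the Jacobson radical}\label{sect:jac}
Let $T$ be a Pr\"ufer domain with quotient field $K$, let $P\neq(0)$ be a prime contained in all its maximal ideals, and let $V:=T_P$. For each maximal ideal $M$ we have $PT_M=PV$, since $T_M$ is a valuation domain. Intersecting over $M$, we see that $P=PV$ is the maximal ideal of $V$. If $W\in\FF(V)$, $0\neq w\in W$ and $y\in K\setminus W$, then $y/w\notin V$, so that $w\in yP$. As $y\notin yP$, we get
\begin{equation}\label{eq:yP}
W=\bigcap_{y\in K\setminus W}yP\qquad\text{for every }W\in\FF(V),
\end{equation}
where the empty intersection is $K$.

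\begin{lemma}\label{lemma:jac}
With this notation, the following hold.
\begin{enumerate}[(a)]
\item Every $I\in\FF(T)$ is comparable with every $W\in\FF(V)$.
\item If $I,J\in\FF(T)$ and $I\neq K$, then $xI\subseteq J$ for some $x\neq0$.
\item A homogeneous order-preserving self-map of $\FF(T)$ which sends some $I\neq K$ to $K$ is equal to $e$.
\end{enumerate}
In particular, $\FStar(T)=\SStar(T)\setminus\{e\}$.
\end{lemma}
\begin{proof}
(a) If $y\in I\setminus W$, then $W\subseteq yP\subseteq I$.

(b) Take $y\notin I$. By (a) we have $I\subseteq yV$, and so any nonzero $x\in y^{-1}PJ$ works. Part (c) and the last claim follow from (b).
\end{proof}

The next result is \cite[Proposition 2.2]{spirito}, which builds on \cite{fontana-park} and \cite[Lemmas 2.3 and 2.4]{hmp-finite}. We prove it directly.

\begin{prop}\label{prop:quotient}
Let $\lambda\in\SStar(T)$ be the map $I\mapsto IV$.
\begin{enumerate}[(a)]
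\item Every $\star\in\SStar(T)$ is comparable with $\lambda$.
\item The set $\{\star\mid\star\geq\lambda\}$ is order isomorphic to $\SStar(V)$.
\item The set $\{\star\mid\star\leq\lambda\}$ is order isomorphic to $\SStar(T/P)$, and $\star$ closes $T$ if and only if its image closes $T/P$.
\end{enumerate}
\end{prop}
\begin{proof}
Let
\[
\mathcal{B}:=\{I\in\FF(T)\mid IV=V\}=\{I\in\FF(T)\mid P\subsetneq I\subseteq V\}.
\]
Every $I\in\FF(T)$ is a $V$-module or a multiple of a member of $\mathcal{B}$. Indeed, if $x\in I$ and $xV\nsubseteq I$, then $I\subseteq xV$ by Lemma \ref{lemma:jac}(a), and $x^{-1}I\in\mathcal{B}$.

(a) If all $\star$-closed modules are $V$-modules, then $\star\geq\lambda$. Otherwise, $\star$ closes some $I$ with $P\subsetneq I\subsetneq V$. As $I$ misses a unit of $V$, the intersection of the $uI$, over all units $u$ of $V$, contains no unit and so equals $P$. Hence $P$ is closed. By \eqref{eq:yP} so is every $V$-module, and thus $\star\leq\lambda$.

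(b) If $\star\geq\lambda$, then $I^\star$ is a $V$-module and $I^\star=(IV)^\star$ for every $I$. Therefore restriction to $\FF(V)$ is an isomorphism, with inverse $\sharp\mapsto\sharp\circ\lambda$.

(c) The map $I\mapsto I/P$ identifies $\mathcal{B}$ with $\FF(T/P)$, and hence $\SStar(T/P)$ with the set of closure operations $\sharp$ on $\mathcal{B}$ that commute with multiplication by the units of $V$. Each $\star\leq\lambda$ restricts to such a $\sharp$. Since $\star$ closes all $V$-modules, it is given by
\[
(xI)^\star=xI^\sharp\quad(I\in\mathcal{B},\ x\neq0),\qquad J^\star=J\quad(JV\text{ not principal over }V).
\]
Conversely, for any $\sharp$ these formulas give a well-defined map, because $xI$ determines $x$ up to a unit of $V$. This map is homogeneous, extensive, idempotent and bounded above by $\lambda$. To see that it preserves the order, let $I\subseteq J$. If $IV=JV$, then $I^\star\subseteq J^\star$ by construction; if not, $I^\star\subseteq IV\subseteq J$ by Lemma \ref{lemma:jac}(a). Thus $\star\mapsto\sharp$ and $\sharp\mapsto\star$ are mutually inverse, and both are order-preserving. The last claim holds because $T\in\mathcal{B}$.
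\end{proof}

If $L$ is an ordered set with a maximum and $L'$ one with a minimum, let $L\dotplus L'$ be obtained by placing $L'$ above $L$ and identifying these two elements. The proposition says that $\SStar(T)\simeq\SStar(T/P)\dotplus\SStar(V)$.

\subsection{The tree and its branches}\label{sect:tree}
From now on, $D$ is a semilocal Pr\"ufer domain with quotient field $K$. The primes inside a maximal ideal form a chain; hence, for $M,N\in\Max(D)$, there is a largest prime $M\wedge N$ inside $M\cap N$. Set
\[
\hiSpec(D):=\{(0)\}\cup\{M\wedge N\mid M,N\in\Max(D)\}.
\]
This finite tree consists of the root, the maximal elements and the branching points of $\Spec(D)$; it is the homeomorphically irreducible tree of \cite{spirito}. For a nonzero $P\in\hiSpec(D)$ with immediate predecessor $Q$ in this tree, $Z(P)$ is the valuation domain $D_P/QD_P$. We also put $Z((0)):=K$.

Let $P_1,\ldots,P_n$ be the minimal nonzero elements of $\hiSpec(D)$ (so $n=0$ if $D$ is a field), and write $[n]:=\{1,\ldots,n\}$. Every nonzero maximal ideal contains exactly one $P_i$. Let $S_i$ be the complement in $D$ of the union of the maximal ideals containing $P_i$. By prime avoidance,
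\[
T_i:=S_i^{-1}D=\bigcap\{D_M\mid M\in\Max(D),\ M\supseteq P_i\};
\]
these rings form the \emph{standard decomposition} of $D$. Section \ref{sect:jac} applies to $T_i$ and its prime $P_iT_i$, for which the quotient is $D/P_i$ and the localization is $Z(P_i)$. Hence
\begin{equation}\label{eq:Ti}
\SStar(T_i)\simeq\SStar(D/P_i)\dotplus\SStar(Z(P_i)).
\end{equation}

Let $i\neq j$. If $M\supseteq P_i$ and $N\supseteq P_j$ are maximal, then $M\wedge N$ contains no $P_k$, and so it is $(0)$. Thus every nonzero prime meets $S_iS_j$, that is, $T_iT_j=K$; consequently $XT_i=K$ for all $X\in\FF(T_j)$. For $I\in\FF(D)$, call $I_i:=IT_i$ the \emph{$i$-th component} of $I$. Then
\begin{equation}\label{eq:product}
\FF(D)\longrightarrow\FF(T_1)\times\cdots\times\FF(T_n),\qquad I\longmapsto(I_1,\ldots,I_n)
\end{equation}
is an order isomorphism, whose inverse is the intersection. Indeed, $I=\bigcap_M ID_M=\bigcap_i I_i$; and if $X_j\in\FF(T_j)$ for all $j$, then $(\bigcap_jX_j)T_i=X_i$, since localization commutes with finite intersections.

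For $I\in\FF(D)$ and $A\subseteq[n]$, put
\[
E(I):=\{i\in[n]\mid I_i=K\}\qquad\text{and}\qquad R_A:=\bigcap_{i\notin A}T_i.
\]
Then $R_\emptyset=D$ and $E(R_A)=A$. More generally,
\begin{equation}\label{eq:fractional}
I\in\Fr(R_A)\iff E(I)=A.
\end{equation}
In fact, a member of $\Fr(R_A)$ lies between two nonzero multiples of $R_A$. Conversely, if $E(I)=A$ then $I=\bigcap_{i\notin A}I_i$ is an $R_A$-module; by Lemma \ref{lemma:jac}(b) there are nonzero $x_i\in D$ with $x_iI_i\subseteq T_i$ for $i\notin A$, and their product multiplies $I$ into $R_A$.

Following \cite{spirito}, we write $\SkOver(D):=\{R_A\mid A\subseteq[n]\}$, and we call $\supp(\star):=\{R\in\SkOver(D)\mid R^\star\in\Fr(R)\}$ the \emph{support} of $\star\in\SStar(D)$. We need these two notions only because they occur in the statement of the main theorem.

\section{The components of a semistar operation}
A semistar operation need not act on each factor of \eqref{eq:product} separately. However, the factors can interact only through the finite set $E(I)$.

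\begin{lemma}\label{lemma:scaling}
Let $\star\in\SStar(D)$, $I,J\in\FF(D)$ and $i\in[n]$. If $I_i\subseteq J_i$ and $E(I)\subseteq E(J)$, then $(I^\star)_i\subseteq(J^\star)_i$.
\end{lemma}
\begin{proof}
For each $j$ there is an $s_j\in S_i$ with $s_jI_j\subseteq J_j$. If $j=i$ or $j\in E(I)$, take $s_j=1$. Otherwise, the $T_j$-module $X:=(J_j:_KI_j)$ is nonzero by Lemma \ref{lemma:jac}(b), so $S_i^{-1}X=K$ and $X$ meets $S_i$. The product $s$ of the $s_j$ satisfies $sI\subseteq J$, and hence $sI^\star\subseteq J^\star$. Since $s$ is a unit of $T_i$, the claim follows.
\end{proof}

This suggests recording one operation on $T_i$ for each possible value of $E(I)$.

\begin{defin}
Let $L_1,\ldots,L_n$ be ordered sets, each with a maximum $e$. Given a map $f=(f_1,\ldots,f_n)$ from the power set of $[n]$ to $L_1\times\cdots\times L_n$, put $\overline{A}:=\{i\mid f_i(A)=e\}$. We call $f$ \emph{admissible} if, for all $A,B\subseteq[n]$,
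\[
A\subseteq\overline{A}\qquad\text{and}\qquad A\subseteq\overline{B}\ \Longrightarrow\ f(A)\leq f(B).
\]
The admissible maps, ordered pointwise, form the set $\Adm(L_1,\ldots,L_n)$.
\end{defin}

The next theorem takes the place of \cite[Theorem 3.7 and Proposition 3.9]{spirito}, where a version of its formula is used for one support at a time.

\begin{teor}\label{teor:formula}
There is an order isomorphism
\[
\Adm(\SStar(T_1),\ldots,\SStar(T_n))\longrightarrow\SStar(D),
\]
which sends $f$ to the operation $\star=\star_f$ with components
\begin{equation}\label{eq:formula}
(I^\star)_i=(I_i)^{f_i(E(I))}\qquad(I\in\FF(D),\ i\in[n]).
\end{equation}
Moreover:
\begin{enumerate}[(a)]
\item $\supp(\star_f)=\{R_A\mid\overline{A}=A\}$;
\item $\star_f\in\FStar(D)$ if and only if $\overline{\emptyset}=\emptyset$ and $\overline{A}=[n]$ for all $A\neq\emptyset$;
\item $\star_f$ closes $D$ if and only if $f_i(\emptyset)$ closes $T_i$ for all $i$.
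\end{enumerate}
\end{teor}
\begin{proof}
Let $f$ be admissible. By \eqref{eq:product}, formula \eqref{eq:formula} defines a self-map $\star$ of $\FF(D)$, which is extensive and homogeneous. By Lemma \ref{lemma:jac}(c) and the inclusion $E(I)\subseteq\overline{E(I)}$, we have
\begin{equation}\label{eq:E}
E(I^\star)=\overline{E(I)}.
\end{equation}
If $I\subseteq J^\star$, then $E(I)\subseteq\overline{E(J)}$, so $f(E(I))\leq f(E(J))$. As $f_i(E(J))$ closes $(J^\star)_i$, we get
\[
(I^\star)_i\subseteq(I_i)^{f_i(E(J))}\subseteq(J^\star)_i
\]
for every $i$. Thus $I^\star\subseteq J^\star$, and $\star\in\SStar(D)$. Claims (a) and (b) follow from \eqref{eq:fractional} and \eqref{eq:E}, while (c) is \eqref{eq:formula} for $I=D$.

For $i\notin A$ and $X\in\FF(T_i)\setminus\{K\}$, consider the module
\begin{equation}\label{eq:test}
I:=X\cap R_{A\cup\{i\}},\qquad\text{which has }I_i=X\text{ and }E(I)=A.
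\end{equation}
Evaluating \eqref{eq:formula} on these modules, and recalling that $f_i(A)=e$ for $i\in A$, we see that $\star_f\leq\star_{f'}$ implies $f\leq f'$. The converse implication is clear.

It remains to show that every $\star\in\SStar(D)$ arises in this way. Define self-maps $f_i(A)$ of $\FF(T_i)$ by $f_i(A):=e$ if $i\in A$, and by
\[
X^{f_i(A)}:=\bigl((X\cap R_{A\cup\{i\}})^\star\bigr)_i\qquad\text{if }i\notin A.
\]
These maps are extensive and order-preserving, they increase with $A$, and $A\subseteq\overline{A}$. Formula \eqref{eq:formula} holds: for $i\in E(I)$ both sides are $K$, and for $i\notin E(I)$ it is Lemma \ref{lemma:scaling}, applied in both directions to $I$ and $I_i\cap R_{E(I)\cup\{i\}}$. Applying \eqref{eq:formula} to the multiples of the modules \eqref{eq:test}, we find that each $f_i(A)$ is homogeneous. Hence \eqref{eq:E} holds too, again by Lemma \ref{lemma:jac}(c).

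Fix $i$ and $A$, and let $g:=f_i(A)$ and $h:=f_i(\overline{A})$. Then $h\circ g=g$. Indeed, this is trivial if $i\in A$, and also at $X=K$; otherwise, by \eqref{eq:formula} and \eqref{eq:E}, it is the $i$-th component of the equality $(I^\star)^\star=I^\star$ for the module \eqref{eq:test}. Since $d\leq g\leq h$, we obtain
\[
g\leq h\leq h\circ g=g.
\]
So $h=g$ and $g\circ g=g$; that is, $f(\overline{A})=f(A)$ and each $f_i(A)$ is a semistar operation. Finally, $A\subseteq\overline{B}$ gives $f(A)\leq f(\overline{B})=f(B)$. Therefore $f$ is admissible and $\star=\star_f$.
\end{proof}

\begin{ex}
If $D$ is a semilocal principal ideal domain, then $\SStar(T_i)=\{d,e\}$. So $f$ is determined by the map $A\mapsto\overline{A}$, and $f$ is admissible exactly when this map is a closure operation on the power set of $[n]$. This is Elliott's description \cite[Theorem 1.2]{elliott}, in which the sets $E(I)$ already play a central role.
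\end{ex}

\section{Domains with isomorphic sets of semistar operations}
Let $D'$ be a second semilocal Pr\"ufer domain, whose data we mark with a prime, and let $\nu\colon\hiSpec(D)\to\hiSpec(D')$ be an order isomorphism. We number the branches of $D'$ so that $P'_i=\nu(P_i)$. Then $\nu$ induces the bijection $\overline{\nu}\colon\SkOver(D)\to\SkOver(D')$, $R_A\mapsto R'_A$. We can now prove \cite[Theorem 4.3]{spirito}.

\begin{teor}\label{teor:main}
Let $\nu\colon\hiSpec(D)\to\hiSpec(D')$ be an order isomorphism, where $D$ and $D'$ are semilocal Pr\"ufer domains. Assume that $\FStar(Z(P))$ and $\FStar(Z(\nu(P)))$ are order isomorphic for each $P\in\hiSpec(D)$. Then there is an order isomorphism
\[
\boldnu\colon\SStar(D)\longrightarrow\SStar(D')
\]
which satisfies $\supp(\boldnu(\star))=\overline{\nu}(\supp(\star))$ for all $\star$, and which restricts to an order isomorphism $\boldnu_F\colon\FStar(D)\to\FStar(D')$.
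\end{teor}
\begin{proof}
We use induction on $|\hiSpec(D)|$. If it is $1$, both domains are fields and there is nothing to prove.

Otherwise, let $i\in[n]$. The tree of the semilocal Pr\"ufer domain $D/P_i$ consists of the $Q/P_i$ with $P_i\subseteq Q\in\hiSpec(D)$, so it is smaller than that of $D$. For $Q\neq P_i$ we have $Z(Q/P_i)\simeq Z(Q)$, while the ring attached to the root is a field, which has just one fractional star operation. By induction, $\SStar(D/P_i)\simeq\SStar(D'/P'_i)$. Also $\SStar(Z(P_i))\simeq\SStar(Z(P'_i))$, since by Lemma \ref{lemma:jac} these sets are obtained from $\FStar(Z(P_i))$ and $\FStar(Z(P'_i))$ by adding a new maximum. By \eqref{eq:Ti}, the two isomorphisms combine into an order isomorphism
\[
\theta_i\colon\SStar(T_i)\longrightarrow\SStar(T'_i).
\]

Admissibility is defined in terms of the order alone. Hence, by Theorem \ref{teor:formula}, we obtain an order isomorphism by setting $\boldnu(\star_f):=\star_{f'}$, where $f'_i:=\theta_i\circ f_i$. Since $\theta_i(e)=e$, the maps $f$ and $f'$ give the same map $A\mapsto\overline{A}$. The remaining claims follow from parts (a) and (b) of that theorem.
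\end{proof}

\section{Operations that close the domain}
To treat star and (semi)star operations, we have to locate $\SmStar(V)$ inside $\SStar(V)$ when $V$ is a valuation domain. The following fact is classical (see \cite[Section 34]{gilmer} for the $v$-operation).

\begin{lemma}\label{lemma:valuation}
Let $V$ be a valuation domain with maximal ideal $P\neq(0)$. If $P$ is principal, then $\SmStar(V)=\{d\}$. Otherwise, $\SStar(V)\setminus\{d\}$ has a minimum $v$, and $\SmStar(V)=\{d,v\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:yP}, an operation $\star\neq d$ does not close $P$, and so $V\subseteq P^\star$. If $P$ is principal, such a $\star$ does not close $V$ either.

Suppose that $P$ is not principal, and let $W^v$ be the intersection of the principal fractional ideals containing $W\in\FF(V)$. Then $v$ is the largest (semi)star operation, and $P^v=V$. If $W$ is not a multiple of $P$ and $y\notin W$, then by \eqref{eq:yP} there is a $z\in yP\setminus W$; we have $W\subseteq zV$ and $y\notin zV$. Thus $W^v=W$ for every such $W$. It follows that $v\leq\star$ for all $\star\neq d$, which proves both claims.
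\end{proof}

The next two results are \cite[Theorems 5.2 and 5.3]{spirito}.

\begin{teor}\label{teor:star}
In the setting of Theorem \ref{teor:main}, assume also that, for each $M\in\Max(D)$,
\begin{equation}\label{eq:principal}
MD_M\text{ is principal}\iff\nu(M)D'_{\nu(M)}\text{ is principal}.
\end{equation}
Then the isomorphism $\boldnu$ constructed above maps $\SmStar(D)$ onto $\SmStar(D')$, and $\boldnu_F$ maps $\Star(D)$ onto $\Star(D')$.
\end{teor}
\begin{proof}
The second claim follows from the first, which we prove along the same induction. By Theorem \ref{teor:formula}(c), it suffices to show that each $\theta_i$ maps $\SmStar(T_i)$ onto $\SmStar(T'_i)$. Note that $P_i$ is maximal if and only if $P'_i$ is. In this case $T_i=D_{P_i}$ and $T'_i=D'_{P'_i}$, and Lemma \ref{lemma:valuation} applies.

If $P_i$ is not maximal, then $T_i\neq D_{P_i}$, so that no operation $\star\geq\lambda$ closes $T_i$. Hence Proposition \ref{prop:quotient} identifies $\SmStar(T_i)$ with $\SmStar(D/P_i)$, and likewise for $D'$. Condition \eqref{eq:principal} passes to these quotients: if $M\supsetneq P_i$, then $P_iD_M\subseteq xD_M$ for each $x\in D_M\setminus P_iD_M$, so $MD_M$ is principal if and only if $MD_M/P_iD_M$ is. The inductive hypothesis concludes the proof.
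\end{proof}

\begin{cor}\label{cor:star}
Let $\nu\colon\hiSpec(D)\to\hiSpec(D')$ be an order isomorphism satisfying \eqref{eq:principal} for each $M\in\Max(D)$. If $\FStar(Z(P))\simeq\FStar(Z(\nu(P)))$ for each $P\in\hiSpec(D)\setminus\{P_1,\ldots,P_n\}$, then $\Star(D)$ and $\Star(D')$ are order isomorphic.
\end{cor}
\begin{proof}
By Theorem \ref{teor:formula}, $\star_f$ is a star operation if and only if, for all $i$, we have $f_i(\emptyset)\in\SmStar(T_i)$ and $f_i(A)=e$ for $A\neq\emptyset$. Every map of this form is admissible, and so $\Star(D)\simeq\prod_i\SmStar(T_i)$; the same holds for $D'$. If $P_i$ is maximal, the $i$-th factors are isomorphic by Lemma \ref{lemma:valuation}. If not, they are $\SmStar(D/P_i)$ and $\SmStar(D'/P'_i)$, which are isomorphic by Theorem \ref{teor:star}.
\end{proof}

\end{document}
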